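\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{cex}[thm]{Counterexample}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\inn}{\mathbf{i}}
\newcommand{\ful}{\mathbf{f}}
\newcommand{\AST}{\mathtt{AST}}
\newcommand{\PAST}{\mathtt{PAST}}
\newcommand{\SAST}{\mathtt{SAST}}
\newcommand{\ASTi}{\AST_{\inn}}
\newcommand{\ASTf}{\AST_{\ful}}
\newcommand{\half}{\tfrac12}
\newcommand{\nf}{{\downarrow}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\edh}{edh}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\word}{word}

\title{From Innermost to Full Probabilistic Term Rewriting\\ Without Linearity}
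\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kassing and Giesl proved that innermost and full almost-sure termination coincide for probabilistic term rewrite systems that are non-overlapping, left-linear, and right-linear. We extend this theorem to systems that may lack all three properties and need not be confluent. Instead, we restrict the unevaluated arguments of redexes: roughly, terms that are copied or compared, and postponed choices between rules, must have a unique result. If no redex is copied, then innermost and full rewriting have the same worst-case termination probability and expected runtime. If redexes are copied, almost-sure termination still transfers when the product $\Delta$ of the copy factors along an innermost run has bounded expectation. For non-overlapping systems with unique results and bounded copy factors, we find the exact threshold: the transfer holds if $\int_1^\infty dy/(y^2\,\Prob(\Delta>y))$ diverges, and no weaker tail bound suffices. We also give a criterion for basic start terms that can be checked in polynomial time.
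\end{abstract}

\section{Introduction}

Automatic termination and complexity analysis of term rewrite systems (TRSs) works best for innermost evaluation. It is therefore useful to know when a result on innermost rewriting is also valid for full rewriting, where any redex may be contracted. For ordinary termination, it is enough that the rules do not overlap~\cite{Gra95}.

Probabilistic TRSs (PTRSs)~\cite{BG05,ADY20} have several notions of termination. \emph{Almost-sure termination} ($\AST$) asks that every strategy terminates with probability~$1$. Its \emph{positive} variant ($\PAST$) asks for a finite expected runtime, and its \emph{strong} variant ($\SAST$) for a bound on the expected runtime that depends only on the start term. Kassing, Frohn, and Giesl~\cite{KFG24} and Kassing and Giesl~\cite{KG25} showed that these properties transfer from innermost to full rewriting for non-overlapping PTRSs that are both left- and right-linear.

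None of these three hypotheses can simply be deleted~\cite{KG25}. For basic start terms, right-linearity can be relaxed to spareness, which still forbids copying any redex. An attempt in~\cite{KFG24} to avoid left-linearity was refuted in~\cite[Sect.~5.1]{KG25}. So these theorems do not cover an equality test $\f{eq}(x,x)\to\f{true}$, a multiplication that copies an unevaluated argument, or a choice between two rules for the same call.

We show that all three features can be admitted. What matters is which terms are still unevaluated below a contracted redex. We call a step \emph{regular} if, roughly, those of them that are copied or compared have a unique result, and none of them contains a choice of rules that affects its result. Such terms may still flip coins and have infinite expected runtime. Among regular steps, the only remaining source of non-termination is recursion through copied arguments, and we bound its effect by a quantity read off innermost runs.

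\subsection*{Structure}
Section~\ref{sec:prelim} fixes the notation and recalls the known theorem. Section~\ref{sec:regular} introduces regular steps. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:syntactic} derives a syntactic criterion from them. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss related work and the limits of our results. Two longer proofs are in App.~\ref{app}.

\subsection*{Contributions of the Paper}
\begin{itemize}
\item If all steps are regular and copy no redex, then innermost and full rewriting have the same worst-case termination probability and expected runtime from each start term (Theorem~\ref{thm:spare}). This contains the innermost-to-full theorems of~\cite{KG25} and allows non-left-linear and overlapping rules.
\item For every finite PTRS, full $\AST$ of a term reduces to its innermost $\AST$ together with full $\AST$ of the copied terms and of the results of irregular steps (Theorem~\ref{thm:critical}).
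\item Let $L$ be the length of an innermost run and $\Delta$ the product of its copy factors; for right-linear systems, $\Delta=1$. For regular steps, $\AST$ transfers if $\E[\Delta]$ is bounded. If there are also no overlaps, the expected runtime of full rewriting is at most $\E[L\Delta]$ (Theorem~\ref{thm:moment}).
\item For non-overlapping systems with unique results and bounded copy factors, we determine exactly which tail bounds on $\Delta$ guarantee the transfer of $\AST$ (Theorem~\ref{thm:threshold}).
\item We give a polynomial-time criterion for overlay systems that need not be linear, spare, or confluent (Theorem~\ref{thm:syntactic}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We use standard notation for terms, positions, substitutions, and contexts $C$. The number of occurrences of a variable $x$ in $u$ is $|u|_x$. We put $0\cdot\infty=0$.

A PTRS $\PP$ is a countable set of rules $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$, where $\ell$ is not a variable and contains all variables of the $r_j$, and the $p_j>0$ sum to $1$. The pairs $p_j:r_j$ are the \emph{branches} of the rule. We write $\ell\to r$ for $\ell\to\{1:r\}$. The rule gives rise to the \emph{steps}
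\[ C[\ell\sigma]\to\{p_j:C[r_j\sigma]\}_j . \]
Full rewriting ($\ful$) allows all steps. Innermost rewriting ($\inn$) requires the proper subterms of $\ell\sigma$ to be normal forms. An \emph{(innermost) reduct} of $t$ is a term reached from $t$ by zero or more (innermost) steps, following one branch of each.

A variable is \emph{non-linear} in a rule if it occurs more than once in $\ell$ or more than once in a single $r_j$. Branch $j$ of a step \emph{copies} $\sigma(x)$ if $|r_j|_x\ge2$ and $\sigma(x)$ is reducible. A step is \emph{spare} if none of its branches copies a term. An \emph{overlay system} has overlaps between left-hand sides only at the root, and a \emph{non-overlapping} system has none at all. The roots of left-hand sides are the \emph{defined} symbols. A term is \emph{basic} if its root is its only occurrence of a defined symbol.

\emph{Throughout, we assume that each term admits only finitely many steps.} This holds for all finite PTRSs and for all non-overlapping ones.

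For $s\in\{\inn,\ful\}$, an \emph{$s$-rewrite sequence tree} ($s$-RST) for $t$ is a possibly infinite tree with root $t$ in which the children of each inner node are given by an $s$-step. It is \emph{complete} if all leaves are normal forms. A \emph{run} descends from the root, choosing branches according to their probabilities. Its length is $L\in\mathbb N\cup\{\infty\}$. Put
\[ \pt_s(t)=\inf\Prob(L<\infty),\qquad \edh_s(t)=\sup\E[L], \]
ranging over the $s$-RSTs for $t$. As every RST extends to a complete one, it suffices to range over complete RSTs. The term $t$ is $\AST_s$ if $\pt_s(t)=1$, it is $\PAST_s$ if $\E[L]<\infty$ in every $s$-RST for $t$, and it is $\SAST_s$ if $\edh_s(t)<\infty$. A PTRS has one of these properties if all terms have it. Its expected derivational (runtime) complexity maps $n$ to the supremum of $\edh_s$ over all (basic) terms of size at most $n$. These are the notions of~\cite{KG25}. Subterms and $s$-reducts of $\AST_s$ terms are $\AST_s$.

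\begin{thm}[From Innermost to Full Rewriting, {\cite[Sect.~4.1 and~5.2]{KG25}}]\label{thm:KG}
If $\PP$ is non-overlapping, left-linear, and right-linear, then innermost and full rewriting agree on $\AST$, $\PAST$, $\SAST$, and on expected derivational and runtime complexity. For basic start terms, right-linearity may be replaced by spareness of all steps from reducts of basic terms.
\end{thm}

The \emph{values} of $t$ are the normal forms among its innermost reducts. They form the set $\Val(t)$. While $u$ is reducible, every innermost step from $C[u]$ is inside $u$ or parallel to it. Steps of these two kinds commute, so
\begin{equation}\label{eq:val}
\Val(C[u])=\textstyle\bigcup_{v\in\Val(u)}\Val(C[v]).
\end{equation}

\section{Regular Rewrite Steps}\label{sec:regular}

We first look at what can go wrong when a redex is contracted before its arguments are evaluated.

\begin{cex}[Comparing or Copying Random Results]\label{cex:random}
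Consider the rule $\f a\to\{\half:\f b,\half:\f c\}$. With $\f f(x,x)\to\f f(\f a,\f a)$, the term $\f f(\f a,\f a)$ is $\SAST_\inn$ but rewrites to itself~\cite[Sect.~4.1]{KG25}. If one adds instead
\[ \f h\to\f d(\f a),\quad \f d(x)\to\f e(x,x),\quad \f e(\f b,\f c)\to\f k(\f h,\f h,\f h),\quad \f e(\f c,\f b)\to\f k(\f h,\f h,\f h), \]
then innermost evaluation of $\f h$ stops after three steps. If $\f a$ is copied first, each $\f h$ produces $\frac32$ new ones on average. So $\f h$ is not $\ASTf$.
\end{cex}

A second problem is that a postponed choice of rules can depend on coins flipped above it, as observed in~\cite[Sect.~4.1]{KG25}. This is harmful even if the choice has no influence on the distribution of the result.

\begin{cex}[Postponing a Choice]\label{cex:choice}
Consider the linear overlay system
\begin{align*}
\f m&\to\f k(\f a) & \f k(x)&\to\{\half:\f g(x),\half:\f h(x)\}\\
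\f a&\to\{\half:\f b(\f m),\half:\f c(\f 0)\} & \f a&\to\{\half:\f b(\f 0),\half:\f c(\f m)\}\\
\f g(\f b(\f 0))&\to\f 0,\quad \f g(\f c(\f 0))\to\f m & \f h(\f b(\f 0))&\to\f m,\quad \f h(\f c(\f 0))\to\f 0 .
\end{align*}
In full rewriting, contract $\f k(\f a)$ at the root. Then use the first $\f a$-rule below $\f g$ and the second one below $\f h$. Each of the four resulting terms contains $\f m$ or rewrites to $\f m$. Hence $\pt_\ful(\f m)=0$.

For innermost rewriting, induction on the length of a reduction shows that $\f 0$ is the only value of $\f m$. Each $\f m$ causes at most two coin flips of its own, one for $\f a$ and one for $\f k$. Whatever rule is chosen, each flip causes a new $\f m$ with probability $\half$. Let $\xi_i\in\{0,1\}$ indicate this event for the $i$-th flip. An infinite run needs $n<2(1+\xi_1+\dots+\xi_n)$ for all $n$. So the symmetric random walk $\sum_{i\le n}(2\xi_i-1)$ must avoid $-2$, which has probability $0$. Thus $\f m$ is $\ASTi$, and both $\f a$-rules yield the values $\f b(\f 0)$ and $\f c(\f 0)$ with probability $\half$ each.
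\end{cex}

Finally, evaluating the arguments may destroy the redex, as in the TRS $\f f(\f a)\to\f f(\f a)$, $\f a\to\f b$. The following definitions exclude these three problems.

\begin{defi}[Determinate and Choice-Free Terms]
A term $u$ is \emph{determinate} if it has at most one value. If this value exists, it is denoted $u\nf$. An innermost redex is \emph{ambiguous} if two different rules apply to it. A term $u$ is \emph{choice-free} if, in every innermost reduct of $u$, each ambiguous redex lies within a determinate subterm (possibly the redex itself).
\end{defi}

Both properties pass to innermost reducts. Hence determinate terms are choice-free.

\begin{defi}[Regularity]
A step with redex $\ell\sigma$ is \emph{regular} if
\begin{itemize}
\item[(R1)] $\sigma(x)$ is choice-free for every variable $x$ of $\ell$;
\item[(R2)] $\sigma(x)$ is determinate for every non-linear variable $x$ of the rule;
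\item[(R3)] $\ell\theta$ is an innermost redex whenever $\theta(x)\in\Val(\sigma(x))$ for all variables $x$ of $\ell$.
\end{itemize}
A term is \emph{regular} if all steps from all its reducts are regular.
\end{defi}

A step stays regular if we change its context or replace the $\sigma(x)$ by innermost reducts. Every innermost step is regular, even if its redex is ambiguous.

In an overlay system, (R3) always holds: a proper redex of $\ell\theta$ would have to be at a non-variable position of $\ell$ and would give an overlap below the root. In a non-overlapping system, (R1) holds as well. So all terms are regular in a linear non-overlapping system, and basic terms are regular in the second case of Theorem~\ref{thm:KG}.

All terms are also regular in an overlay system where every term is determinate. Such systems model Las Vegas algorithms, whose coins affect only the runtime. Confluence of the ordinary TRS formed by all $\ell\to r_j$ is sufficient for determinacy.

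\section{Relating Innermost and Full Rewriting}\label{sec:main}

We begin with regular steps that copy nothing and then admit more and more copying.

\subsection{Rewriting Without Copying}

\begin{thm}[From Innermost to Full Rewriting for Regular Spare Steps]\label{thm:spare}
If $t$ is regular and all steps from its reducts are spare, then
\[ \pt_\ful(t)=\pt_\inn(t)\qquad\text{and}\qquad\edh_\ful(t)=\edh_\inn(t). \]
\end{thm}

We measure terms by weighted innermost evaluation. For $0<\lambda<1$ let
\[ q_\lambda(t)=\inf\E[\lambda^L], \]
where $\lambda^\infty=0$. For later use, suppose also that a positive integer $\delta_j$ is attached to each branch $j$ of each rule. Let $\Delta$ be the product of these numbers along a run, and put
\[ K(t)=\sup\E[\Delta\cdot\mathbf 1_{L<\infty}]. \]
Both range over the \emph{complete} $\inn$-RSTs for $t$. We treat the two functions together and read $a\sqsupseteq b$ as ``$a$ is at least as bad as $b$'':
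\begin{center}
\begin{tabular}{ccc}
$F$ & weight $\gamma_j$ of branch $j$ & $a\sqsupseteq b$ means\\\hline
$q_\lambda$ & $\lambda$ & $a\le b$\\
$K$ & $\delta_j$ & $a\ge b$
\end{tabular}
\end{center}
For normal forms, $F(t)=1$. Otherwise, $F(t)$ is the $\sqsupseteq$-greatest of the numbers $\sum_jp_j\gamma_jF(t_j)$ over the innermost steps $t\to\{p_j:t_j\}_j$. We have $F(t)\sqsupseteq1$ if $F=q_\lambda$ or if $t$ is $\ASTi$.

The next lemma says that an adversary loses nothing by evaluating a choice-free subterm first, in a way that is independent of the context. It is proved in App.~\ref{app:early}.

\begin{lem}[Early Evaluation]\label{lem:early}
Let $F\in\{q_\lambda,K\}$.
\begin{itemize}
\item[(a)] For every choice-free $u$ there is $Q_u:\Val(u)\to[0,\infty]$ such that for all $C$,
\[ F(C[u])=\textstyle\sum_{v}Q_u(v)\,F(C[v]). \]
In particular, $\sum_vQ_u(v)=F(u)$. If $u$ has exactly one value, then $F(C[u])=F(u)\,F(C[u\nf])$.
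\item[(b)] If $u\to\{p_j:u_j\}_j$ for an unambiguous innermost redex $u$, then $F(C[u])=\sum_jp_j\gamma_jF(C[u_j])$ for all $C$.
\end{itemize}
\end{lem}

\begin{lem}[Regular Steps]\label{lem:step}
Let $C[\ell\tau]\to\{p_j:C[r_j\tau]\}_j$ be regular. Suppose that $\tau(x)$ is a normal form for all non-linear $x$, and that $F(\tau(x))\sqsupseteq1$ for all $x$. Then
\[ F(C[\ell\tau])\sqsupseteq\textstyle\sum_jp_j\gamma_jF(C[r_j\tau]). \]
\end{lem}
\begin{proof}
Let $\theta$ range over the assignments with $\theta(x)\in\Val(\tau(x))$ for the variables $x$ of $\ell$, and put $w(\theta)=\prod_xQ_{\tau(x)}(\theta(x))$. Applying Lemma~\ref{lem:early}(a) to one linear variable after the other gives
\begin{align*}
\textstyle\sum_\theta w(\theta)F(C[\ell\theta])&=F(C[\ell\tau]),\\
\textstyle\sum_\theta w(\theta)F(C[r_j\theta])&=F(C[r_j\tau])\textstyle\prod_{x:\,|r_j|_x=0}F(\tau(x))\;\sqsupseteq\;F(C[r_j\tau]).
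\end{align*}
By (R3), the step from $C[\ell\theta]$ is innermost. So $F(C[\ell\theta])\sqsupseteq\sum_jp_j\gamma_jF(C[r_j\theta])$. Multiply by $w(\theta)$ and sum over $\theta$.
\end{proof}

\begin{lem}[Removing the Discount]\label{lem:limit}
For every $t$ we have $\lim_{\lambda\to1}q_\lambda(t)=\pt_\inn(t)$.
\end{lem}
\begin{proof}
The numbers $q_\lambda(t)$ increase to some $c\le\pt_\inn(t)$. For each $n$, the complete $\inn$-RSTs for $t$ have only finitely many prefixes of depth $n$. Since $\lambda^n\Prob(L\le n)\le\E[\lambda^L]$, one of them has $\Prob(L\le n)\le c$. Its shorter prefixes have the corresponding property. So K\"onig's lemma yields a complete $\inn$-RST with $\Prob(L<\infty)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spare}]
Let $u=C[\ell\sigma]\to\{p_j:u_j\}_j$ be a step from a reduct of $t$. We claim that $q_\lambda(u)\le\lambda\sum_jp_jq_\lambda(u_j)$. If some $\sigma(x)$ has no value, then $q_\lambda(u)=0$ by~\eqref{eq:val}. Otherwise, let $\tau(x)=\sigma(x)\nf$ for non-linear $x$, and $\tau(x)=\sigma(x)$ for the other variables. By Lemma~\ref{lem:early}(a),
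\begin{equation}\label{eq:factor}
q_\lambda(u)=q_\lambda(C[\ell\tau])\prod_xq_\lambda(\sigma(x))^{|\ell|_x},\qquad
q_\lambda(u_j)=q_\lambda(C[r_j\tau])\prod_xq_\lambda(\sigma(x))^{|r_j|_x},
\end{equation}
where $x$ ranges over the non-linear variables. As the step is spare, the first product is at most the second. The claim follows from Lemma~\ref{lem:step}.

Consequently, every complete $\ful$-RST for $t$ satisfies $q_\lambda(t)\le\E[\lambda^{\min(L,n)}]$ for all $n$, and thus $q_\lambda(t)\le\E[\lambda^L]$. Lemma~\ref{lem:limit} gives $\Prob(L<\infty)\ge\pt_\inn(t)$. Moreover,
\[ \E\Big[\frac{1-\lambda^L}{1-\lambda}\Big]\le\frac{1-q_\lambda(t)}{1-\lambda}\le\edh_\inn(t), \]
and the left-hand side increases to $\E[L]$ as $\lambda\to1$. The converse inequalities are trivial.
\end{proof}

If $\PP$ is non-overlapping, Lemma~\ref{lem:early}(b) gives $\E[\lambda^L]=q_\lambda(t)$ in every complete $\inn$-RST for $t$. Then all these trees have the same $\E[L]$, so $\PAST_\inn$ and $\SAST_\inn$ coincide. Hence Theorem~\ref{thm:spare} implies all of Theorem~\ref{thm:KG}. It also yields a new class for arbitrary start terms.

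\begin{cor}[Right-Linear Las Vegas Systems]
Let $\PP$ be a right-linear overlay system in which every term is determinate. Then innermost and full rewriting agree on $\AST$, $\SAST$, and on expected derivational and runtime complexity.
\end{cor}

\subsection{Copying Almost-Surely Terminating Terms}

Regularity alone is not enough once terms are copied. The following example adapts one from~\cite[Sect.~4.1]{KG25}.

\begin{cex}[Recursion Through a Copied Argument]\label{cex:p}
For $0<p<1$ let $\PP_p$ consist of
\[ \f g\to\{p:\f d(\f g),\,1-p:\f 0\},\qquad\f d(x)\to\f c(x,x),\qquad\f c(x,x)\to x. \]
It is non-overlapping and $\ASTi$. Every term is determinate, as $\f g\nf=\f 0$ and $\f d(v)\nf=\f c(v,v)\nf=v$ for normal forms $v$. If $\f d$ is always contracted at once, the occurrences of $\f g$ form a branching process with mean offspring $2p$. So $\f g$ is not $\ASTf$ for $p>\half$, and not $\PAST_\ful$ for $p\ge\half$.
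\end{cex}

Here the copied term is itself not $\ASTf$. Apart from irregular steps, this is the only way in which the transfer can fail.

\begin{defi}[Critical Terms]
Consider all steps $u\to\{p_j:u_j\}_j$ from reducts $u$ of $t$. If such a step is regular, the terms that it copies are \emph{critical for $t$}. If it is not regular, the $u_j$ are \emph{critical for $t$}.
\end{defi}

\begin{thm}[From $\ASTi$ to $\ASTf$ via Critical Terms]\label{thm:critical}
A term $t$ is $\ASTf$ if and only if it is $\ASTi$ and all terms that are critical for $t$ are $\ASTf$.
\end{thm}

Well-founded induction gives a criterion that does not depend on the probabilities.

\begin{cor}[Critical Chains]\label{cor:chain}
If there is no infinite sequence $t_0,t_1,\dots$ in which each $t_{n+1}$ is critical for $t_n$, then $\PP$ is $\ASTf$ if and only if it is $\ASTi$.
\end{cor}

\begin{exa}\label{exa:arith}
Consider the non-overlapping system
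\begin{align*}\f{plus}(\f 0,y)&\to y & \f{plus}(\f s(x),y)&\to\f s(\f{plus}(x,y))\\
\f{times}(\f 0,y)&\to\f 0 & \f{times}(\f s(x),y)&\to\f{plus}(y,\f{times}(x,y))\\
\f{eq}(x,x)&\to\f{true} & \f{get}(x)&\to\{\half:x,\half:\f{get}(\f{get}(x))\}.
\end{align*}
For a normal form $v$, the only value of $\f{get}(v)$ is $v$. It follows that all terms are determinate and hence regular. No step increases the maximal number of nested $\f{times}$-symbols, and this number is smaller in a copied term than in the redex that copies it. So Corollary~\ref{cor:chain} applies, although $\f{get}$-redexes with infinite expected runtime can be copied and compared.
\end{exa}

For the proof, we first show that regular steps preserve $\ASTi$.

\begin{lem}[Preservation]\label{lem:preserve}
If $u$ is $\ASTi$ and $u\to\{p_j:u_j\}_j$ is regular, then each $u_j$ is $\ASTi$ and $\varnothing\ne\Val(u_j)\subseteq\Val(u)$.
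\end{lem}
\begin{proof}
Let $u=C[\ell\sigma]$. Each $\sigma(x)$ is $\ASTi$ and so has a value. Define $\tau$ as for~\eqref{eq:factor}, whose derivation did not use spareness. The innermost reduct $C[\ell\tau]$ of $u$ is $\ASTi$. So $q_\lambda(C[\ell\tau])\to1$ as $\lambda\to1$, and Lemma~\ref{lem:step} forces $q_\lambda(C[r_j\tau])\to1$. Then $q_\lambda(u_j)\to1$ by~\eqref{eq:factor}, so $u_j$ is $\ASTi$ by Lemma~\ref{lem:limit}.

By~\eqref{eq:val} and (R2), each value of $u_j$ is a value of some $C[r_j\theta]$ with $\theta$ as in (R3). This term is an innermost reduct of $u$.
\end{proof}

Next, we follow just one copy of each copied term and replace the others by their value.

\begin{defi}[Mask]
A \emph{mask} for an $\ASTi$ term $u$ is a set $X$ of pairwise parallel positions whose subterms are determinate. Replacing these subterms by their values yields the innermost reduct $u^X$. Positions at or below an element of $X$ are \emph{hidden}, and all others are \emph{visible}. A step is hidden or visible according to its position.
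\end{defi}

We transport a mask $X$ along a regular step $u=C[\ell\sigma]\to\{p_j:u_j\}_j$ at position $\pi$. If the step is hidden, then by Lemma~\ref{lem:preserve}, $X$ is a mask for each $u_j$ and $u_j^X=u^X$.

Suppose the step is visible. An element of $X$ may be at the position of a proper non-variable subterm $\ell'$ of $\ell$. By (R3), all the instances $\ell'\theta$ are values of the determinate term $\ell'\sigma$. So $\sigma(x)$ is determinate for each variable $x$ of $\ell'$, and we replace this element of $X$ by the variable positions of $\ell'$. This leaves $u^X$ unchanged and hides no new position. After these replacements, we define a mask $X_{j,i}$ for $u_j$, for each $i\ge1$:
\begin{itemize}
\item It contains the elements of $X$ that are parallel to $\pi$.
\item If branch $j$ copies $\sigma(x)$, it contains the positions of all copies except the $i$-th one.
\item At every remaining occurrence of a variable $x$ in $r_j$, it hides those parts of $\sigma(x)$ that $X$ hides at the leftmost occurrence of $x$ in $\ell$.
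\end{itemize}

\begin{lem}[Visible Steps]\label{lem:mask}
For a visible regular step and any indices $i_j\ge1$,
\[ F(u^X)\sqsupseteq\textstyle\sum_jp_j\gamma_jF\big(u_j^{X_{j,i_j}}\big). \]
\end{lem}
\begin{proof}
The term $u^X$ consists of a context $C'$ around $\ell$, with an innermost reduct of $\sigma(x)$ at each occurrence of $x$. Let $\sigma'(x)$ be the reduct at the leftmost occurrence. Put $\tau(x)=\sigma(x)\nf$ for non-linear $x$, and $\tau(x)=\sigma'(x)$ otherwise. Let $\varphi$ be the product of the $F(\sigma'(x))$ over the non-linear $x$.

In $u_j^{X_{j,i}}$, at most one occurrence of each non-linear $x$ carries a reducible term, namely $\sigma'(x)$. All the terms at variable occurrences are $\ASTi$, so their $F$-values are $\sqsupseteq1$. Hence Lemma~\ref{lem:early}(a) gives
\[ F(u^X)\sqsupseteq\varphi\,F(C'[\ell\tau])\qquad\text{and}\qquad\varphi\,F(C'[r_j\tau])\sqsupseteq F\big(u_j^{X_{j,i}}\big). \]
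Now apply Lemma~\ref{lem:step}.
\end{proof}

\begin{lem}[Finitely Many Visible Steps]\label{lem:visible}
Take an $\ful$-RST for an $\ASTi$ term $t$ that uses only regular steps. Give the root the empty mask, keep the mask at hidden steps, and pass to $X_{j,1}$ at visible steps. Then almost every run has only finitely many visible steps.
\end{lem}
\begin{proof}
All terms in the tree are $\ASTi$ by Lemma~\ref{lem:preserve}. Let $V_n$ be the number of visible steps among the first $n$ steps. Lemma~\ref{lem:mask} gives $q_\lambda(t)\le\E[\lambda^{V_n}]$ for all $n$. Hence $q_\lambda(t)\le\Prob(\sup_nV_n<\infty)$, and Lemma~\ref{lem:limit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Critical terms are subterms of reducts of $t$, which proves ``only if''.

Conversely, take an $\ful$-RST for $t$. Almost all runs that contain an irregular step are finite, since the results of such a step are $\ASTf$. So we cut the tree before its irregular steps and attach masks as in Lemma~\ref{lem:visible}. Every hidden subterm arises from a copied term by rewriting and taking subterms. Hence it is $\ASTf$.

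As the tree is countable, it remains to fix a node with mask $X$ and to show that almost no run from there continues forever with hidden steps only. Draw the outcomes of the steps at or below each $\pi\in X$ from a separate, independent sequence of random numbers. If all sequences except that for $\pi$ are fixed, the steps at or below $\pi$ that precede the first visible step form an $\ful$-RST for the subterm at $\pi$. So almost surely there are only finitely many of them. Fubini's theorem and the finiteness of $X$ give the claim.
\end{proof}

\subsection{Recursion Through Copied Arguments}

Theorem~\ref{thm:critical} says nothing about $\PP_p$, where $\f g$ is critical for itself. To treat such systems, we count copies.

\begin{defi}[Copy Factors]
\emph{Copy factors} for $t$ are positive integers $\delta_j$, one for each branch of each rule, such that $|r_j|_x\le\delta_j$ whenever this branch copies $\sigma(x)$ in a step from a reduct of $t$.
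\end{defi}

One can always take $\delta_j=\max(1,\max_x|r_j|_x)$. If all steps are spare, one can take $\delta_j=1$. From now on, $\Delta$ and $K$ refer to fixed copy factors for $t$. A non-overlapping PTRS has exactly one complete RST for $t$ that always contracts the leftmost innermost redex. We write $\E_t$ and $\Prob_t$ for expectation and probability in this tree.

\begin{thm}[From $\ASTi$ to $\ASTf$ via Copy Factors]\label{thm:moment}
Let $t$ be regular and $\ASTi$.
\begin{itemize}
\item[(a)] If $K(t)<\infty$, then $t$ is $\ASTf$.
\item[(b)] If $\PP$ is non-overlapping, then $\edh_\ful(t)\le\E_t[L\Delta]$.
\end{itemize}
\end{thm}
\begin{proof}
Fix an $\ful$-RST for $t$. We attach a finite multiset of masks to each node, starting with one empty mask at the root. Along branch $j$ of a step, a mask that hides the step is kept. Any other mask $X$ is replaced by $X_{j,1},\dots,X_{j,\delta_j}$.

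By induction, every position is visible in some mask. Indeed, positions in the context keep their status. The new symbols from $r_j$ are visible in all successors of a mask in which the step was visible. A position inside an occurrence of $\sigma(x)$ in $r_j\sigma$ corresponds to a position below the leftmost $x$ in $\ell$. The latter is visible in some mask $X$, and then so is the step. The former is visible in $X_{j,i}$ if it lies in the $i$-th copy of a copied term, and in $X_{j,1}$ otherwise.

(a) Let $S$ be the sum of $K(u^X)$ over the masks of the current term $u$. If the step is visible in $X$, then Lemma~\ref{lem:mask} with maximizing indices $i_j$ gives
\[ K(u^X)\ge\sum_jp_j\sum_{i=1}^{\delta_j}K\big(u_j^{X_{j,i}}\big). \]
So the expectation of $S$ never exceeds $K(t)$. Every summand of $S$ is at least $1$, and branch $j$ increases the number of masks by at least $\delta_j-1$. Hence almost every run takes only finitely many branches with $\delta_j\ge2$.

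Now fix any node and apply Lemma~\ref{lem:visible} to its subtree. Along branches with $\delta_j=1$ nothing is copied, so the mask of that lemma stays empty and all steps are visible. Thus almost no run continues forever from this node along such branches only. There are countably many nodes, so almost every run is finite.

(b) For $\ASTi$ terms $u$ let $J(u)=\E_u[L\Delta]$. Record a leftmost-innermost run only by its value and the multiset of rule branches that it takes. The arguments of a symbol are evaluated independently. So by induction on $C$, a run of $C[s]$ can be generated by a run of $s$, with some value $v$, followed by a fresh run of $C[v]$.

Consider a visible step, with $C'$ as in the proof of Lemma~\ref{lem:mask}. A run of $u^X$ can then be generated in three stages. First, evaluate the terms at the variable occurrences of $\ell$; by (R2) this yields some $C'[\ell\theta]$. Second, take branch $j$ with probability $p_j$. Third, evaluate $C'[r_j\theta]$. Given $j$, omit the second stage, and omit the evaluation of those terms of the first stage that are not retained in $u_j^{X_{j,i}}$. What remains is distributed as a run of $u_j^{X_{j,i}}$. Its length $L'$ and product $\Delta'$ satisfy $L\ge1+L'$ and $\Delta\ge\delta_j\Delta'$. Therefore
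\[ J(u^X)\ge1+\sum_jp_j\delta_j\max_{i\le\delta_j}J\big(u_j^{X_{j,i}}\big). \]
Every step is visible in some mask. So the sum of $J(u^X)$ over all masks drops by at least $1$ in expectation in each step. This gives $\E[L]\le J(t)$ in the $\ful$-RST.
\end{proof}

\begin{exa}\label{exa:p}
In $\PP_p$, let $N$ be the number of $\f d$-symbols created by the innermost run of $\f g$. Then $\Prob_{\f g}(N\ge n)=p^n$, $L=3N+1$, and $\Delta=2^N$. So Theorem~\ref{thm:moment}(b) proves that $\f g$ is $\SAST_\ful$ for $p<\half$. By Counterexample~\ref{cex:p}, this is the exact range.
\end{exa}

If $t$ has no infinite innermost run at all, then $K(t)<\infty$ by K\"onig's lemma. In a non-overlapping ordinary TRS, distinct innermost steps commute, so all terms are determinate. Thus Theorem~\ref{thm:moment}(a) is a common generalization of the $\AST$ part of Theorem~\ref{thm:KG} and of Gramlich's theorem for non-overlapping TRSs~\cite{Gra95}.

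\subsection{The Exact Threshold}

For $p=\half$ we have $\E_{\f g}[\Delta]=\infty$ in Example~\ref{exa:p}. So one may ask how heavy the tail of $\Delta$ is allowed to be. For a real-valued random variable $Y\ge1$, put
\[ I(Y)=\int_1^\infty\frac{dy}{y^2\,\Prob(Y>y)},\qquad\text{where }1/0=\infty. \]
By Markov's inequality, $\E[Y]<\infty$ implies $I(Y)=\infty$.

\begin{thm}[Optimal Tail Condition]\label{thm:threshold}\leavevmode
\begin{itemize}
\item[(a)] Let $\PP$ be non-overlapping, let $t$ be $\ASTi$, and let all subterms of all reducts of $t$ be determinate. Suppose that all copy factors are at most $d$. Then, with $\Delta$ distributed according to $\Prob_t$,
\[ 1-\pt_\ful(t)\le d^2/I(\Delta). \]
In particular, $t$ is $\ASTf$ if $I(\Delta)=\infty$.
\item[(b)] For every $Y$ with $I(Y)<\infty$, there are $\PP$ and $t$ as in (a), with $d=2$, such that $\Prob_t(\Delta>y)\le\Prob(Y>y)$ for all $y$, and
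\[ 1-\pt_\ful(t)\ge 1/(1+2I(\Delta))>0. \]
\end{itemize}
\end{thm}

For (a), we bound full rewriting by a branching process in which each copying step multiplies all earlier work. We then estimate its survival probability by a test function, in the spirit of Lyons' conductance bound for percolation on trees~\cite{Lyo92}. The proof is in App.~\ref{app:threshold}.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
Let $N=\lfloor\log_2Y\rfloor$. As $Y/2<2^N\le Y$, we have $I(2^N)\le2I(Y)<\infty$. Put $m_n=2^n\Prob(N\ge n)$. Integration over the intervals $[2^{n-1},2^n)$ gives $I(2^N)=\sum_{n\ge1}1/m_n$. In particular, all $m_n$ are positive. With $p_n=\Prob(N\ge n+1\mid N\ge n)$, take the countable system
\[ \f g_n\to\{p_n:\f d(\f g_{n+1}),\,1-p_n:\f 0\}\quad(n\ge0),\qquad\f d(x)\to\f c(x,x),\qquad\f c(x,x)\to x, \]
omitting branches of probability $0$. Every term is determinate, $t=\f g_0$ is $\ASTi$, and $\Delta$ is distributed like $2^N$.

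In full rewriting, contract the $\f g_n$ in the order of increasing $n$, and each $\f d$ as soon as it appears. Let $Z_n$ be the number of occurrences of $\f g_n$ that are created. Then $\E[Z_n]=m_n$ and
\[ \E[Z_{n+1}^2]=(2p_n)^2\,\E[Z_n^2]+4p_n(1-p_n)m_n\le(2p_n)^2\,\E[Z_n^2]+2m_{n+1}. \]
Dividing by $m_{n+1}^2$ and summing shows $\E[Z_n^2]/m_n^2\le1+2I(\Delta)$. By the Cauchy--Schwarz inequality, $\Prob(Z_n>0)\ge1/(1+2I(\Delta))$ for all $n$. These events decrease with $n$, and the run is infinite on their intersection.
\end{proof}

For $\PP_p$ we get $I(\Delta)=\sum_{n\ge1}(2p)^{-n}$. So Theorem~\ref{thm:threshold}(a) proves that $\f g$ is $\ASTf$ for all $p\le\half$, which is again the exact range.

\section{A Syntactic Criterion}\label{sec:syntactic}

Regularity is a semantic property. We now give a sufficient condition for the transfer of $\AST$ that only inspects the rules.

Say that $f$ \emph{calls} $g$ if $g$ occurs in a right-hand side of a rule with root $f$. A symbol is \emph{random} if zero or more calls lead from it to the root of a rule with at least two branches. It is \emph{overlapping} if zero or more calls lead to the root of two different rules with unifiable left-hand sides (after renaming variables).

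The \emph{guarded} argument positions form the least set of pairs $(f,i)$ with the following property: $(f,i)$ is guarded whenever there is a rule $f(\ell_1,\dots,\ell_n)\to\{p_j:r_j\}_j$ and a variable of $\ell_i$ that is non-linear in this rule or occurs inside a guarded argument in some $r_j$.

\begin{defi}[Separated Terms]
A term is \emph{separated} if no overlapping symbol occurs strictly below a defined symbol, and no random symbol occurs inside a guarded argument.
\end{defi}

Basic terms are always separated. In a linear non-overlapping system, all terms are separated.

\begin{thm}[From $\ASTi$ to $\ASTf$ for Separated Terms]\label{thm:syntactic}
Let $\PP$ be an overlay system in which all terms $r_j$ on right-hand sides are separated. Then every separated term that is $\ASTi$ is also $\ASTf$. For finite $\PP$, the hypothesis can be checked in polynomial time.
\end{thm}
\begin{proof}
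Consider a step with redex $\ell\sigma$ in a separated term. No $\sigma(x)$ contains an overlapping symbol, as it lies below the defined root of $\ell$. If $x$ is non-linear or occurs inside a guarded argument of some $r_j$, then $\sigma(x)$ lies inside a guarded argument of the redex. So it contains no random symbol either. Hence $r_j\sigma$ is separated. Moreover, $r_j\sigma$ contains an overlapping (random) symbol only if the redex does. So reducts of separated terms are separated.

Reducts of a term without overlapping symbols have no ambiguous redexes, which gives (R1). If there are no random symbols either, then all steps have a single branch and distinct innermost steps commute. Such a term is determinate, which gives (R2). As $\PP$ is an overlay system, separated terms are therefore regular.

Let $t$ be separated and $\ASTi$, and let $u$ be critical for $t$. Then $u$ is a copied term, so it is separated and has no random symbol. By Lemma~\ref{lem:preserve}, $u$ is $\ASTi$. Hence it has no infinite innermost run, and $K(u)<\infty$. So $u$ is $\ASTf$ by Theorem~\ref{thm:moment}(a), and $t$ is $\ASTf$ by Theorem~\ref{thm:critical}.

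Checking the hypothesis needs only polynomially many unification tests, reachability in the call graph, and a least fixed point over the argument positions.
\end{proof}

\begin{exa}
Extend the rules for $\f{plus}$ and $\f{times}$ from Example~\ref{exa:arith} by
\begin{align*}
\f w(\f s(x))&\to\{\half:\f w(x),\ \half:\f w(\f s(\f s(x)))\},\\
\f w(\f s(x))&\to\{\half:x,\ \half:\f w(\f{times}(x,\f{plus}(x,x)))\}.
\end{align*}
This system is overlapping and not spare. It is not confluent either: from $\f w(\f s(\f 0))$, the first rule alone almost surely yields $\f w(\f 0)$, whereas the second one yields $\f 0$ with probability $\half$. The only random or overlapping symbol is $\f w$, and it occurs only at the root of the $r_j$. So Theorem~\ref{thm:syntactic} applies.

In an innermost run from a basic term, the arithmetic terminates, the second $\f w$-rule is almost surely used only finitely often, and the first one is a symmetric random walk. Hence all basic terms are $\ASTi$, and therefore $\ASTf$.
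\end{exa}

\section{Related Work}\label{sec:related}

The closest work is~\cite{KFG24,KG25}, where innermost steps are permuted towards the root of an RST. Those papers identified the problems caused by comparing and copying redexes, and~\cite{KG25} also the one caused by postponed choices. Our conditions describe when these features are harmless. A direct dependency pair framework for full $\AST$ is given in~\cite{KGadp}. Our results instead let one start from a proof of innermost $\AST$.

For ordinary TRSs, innermost termination implies termination for locally confluent overlay systems~\cite{Gra95} and for right-linear overlay systems (see~\cite{Nis26} and~\cite{SOS03}). Spareness was introduced by Frohn and Giesl~\cite{FG17} to compare runtime complexities. Almost-sure convergence to a single result is studied in~\cite{KC17}, and uniqueness of the result distribution in~\cite{DM18,Fag22}. Counterexample~\ref{cex:choice} shows that the latter cannot replace determinacy in the definition of choice-free terms.

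Several of our tools adapt known ideas. Lemma~\ref{lem:early}(b) is a diamond argument of the kind used for probabilistic random descent~\cite{Fag22}. The factorization for determinate terms resembles the product form of optimal extinction probabilities in branching Markov decision processes~\cite{ESY12}. Following a single copy through masks is related to the spine method for branching processes~\cite{LPP95}. The test function and the second moment estimate behind Theorem~\ref{thm:threshold} come from percolation on trees~\cite{Lyo92}.

\section{Conclusion}\label{sec:conclusion}

We extended the transfer of $\AST$ and expected runtime from innermost to full rewriting to PTRSs with non-left-linear, duplicating, and overlapping rules. For regular steps without copying, the two rewrite relations have the same worst-case behavior. With copying, the distribution of $\Delta$ in innermost runs controls the transfer.

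We showed the tail condition of Theorem~\ref{thm:threshold} only for non-overlapping systems with determinate terms and bounded copy factors. For general regular terms we obtained the first moment condition, and we do not know whether it can be weakened in the same way. We make no claim about transferring $\PAST$ for overlapping systems, and we have not implemented the criterion of Section~\ref{sec:syntactic}.

\appendix
\section{Remaining Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:early}}\label{app:early}

\paragraph{1. Approximations.}
For normal forms put $F_n(t)=1$. For reducible $t$, put $F_0(t)=1$ if $F=q_\lambda$, and $F_0(t)=0$ if $F=K$. This is the $\sqsubseteq$-least element of the range $[0,1]$ or $[0,\infty]$, respectively. Let $F_{n+1}(t)$ be the $\sqsupseteq$-greatest value of $\sum_jp_j\gamma_jF_n(t_j)$ over the innermost steps from $t$. Then $F_n$ is $\inf\E[\lambda^{\min(L,n)}]$ or $\sup\E[\Delta\cdot\mathbf 1_{L\le n}]$, respectively. Thus $F_n\sqsubseteq F_{n+1}$ and $F_n\to F$.

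\paragraph{2. Elementary moves.}
We assign a list of pairs $(c_k,s_k)$ to two kinds of reducible terms $s$.
\begin{itemize}
\item If $s\to\{p_k:s_k\}_k$ for an unambiguous innermost redex $s$, let $c_k=p_k\gamma_k$.
\item If $s$ is determinate, take the single pair $(F(s),s\nf)$. If $s$ has no value, then $F(s)=0$ and we take the empty list.
\end{itemize}
For $F=q_\lambda$ we have $\sum_kc_k\le\lambda$ in both cases. We claim that for all $C$ and $n$,
\begin{align}
F(C[s])&\sqsupseteq\textstyle\sum_kc_kF(C[s_k]),\label{eq:move1}\\
F_{n+1}(C[s])&\sqsubseteq\textstyle\sum_kc_kF_n(C[s_k]).\label{eq:move2}
\end{align}
For~\eqref{eq:move1}, restrict attention to the RSTs that first contract $s$, or first evaluate $s$ completely, respectively.

We prove~\eqref{eq:move2} by induction on $n$, for all $C$ and $s$ simultaneously. Consider the innermost step that attains $F_{n+1}(C[s])$. It is parallel to $s$ or inside $s$.

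Suppose it is parallel and turns $C$ into contexts $C_i$, with probabilities $p_i'$ and weights $\gamma_i'$. For $n=0$, the left-hand side of~\eqref{eq:move2} is $\lambda$ or $0$, respectively, and the claim holds. For $n>0$,
\[ \sum_ip_i'\gamma_i'F_n(C_i[s])\sqsubseteq\sum_kc_k\sum_ip_i'\gamma_i'F_{n-1}(C_i[s_k])\sqsubseteq\sum_kc_kF_n(C[s_k]), \]
since the same innermost step is available in each $C[s_k]$.

Suppose the step is inside $s$. For the first kind of move, \eqref{eq:move2} is then an equality. For the second kind, let the step be $s\to\{p_j:d_j\}_j$. Each $d_j$ is determinate with $\Val(d_j)\subseteq\Val(s)$. Put $b=F_n(C[s\nf])$, or $b=0$ if $s$ has no value. Then
\[ F_n(C[d_j])\sqsubseteq F(d_j)\,b. \]
This is an equality if $d_j$ is a normal form. For reducible $d_j$ it is trivial if $n=0$, and otherwise it follows from the induction hypothesis and $F_{n-1}\sqsubseteq F_n$. Together with $\sum_jp_j\gamma_jF(d_j)\sqsubseteq F(s)$, this proves~\eqref{eq:move2}.

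Part (b) follows from~\eqref{eq:move1} and the limit of~\eqref{eq:move2}.

\paragraph{3. Iteration.}
Every reducible choice-free term $u$ has a subterm that admits an elementary move. Fix one such move for each $u$. It yields pairs $(c_k,u_k)$, where the $u_k$ are innermost reducts of $u$ and hence choice-free. By enlarging the context, \eqref{eq:move1} and~\eqref{eq:move2} hold for $u$ and these pairs.

Let $Q_u(v)$ be the sum, over all finite sequences of the fixed moves from $u$ to the normal form $v$, of the product of their coefficients. Then $Q_v(v)=1$ for normal forms $v$, and $Q_u=\sum_kc_kQ_{u_k}$ for reducible $u$. For $F=q_\lambda$, the total mass of $Q_u$ is at most $1$.

Induction on $n$, using~\eqref{eq:move2}, gives $F_n(C[u])\sqsubseteq\sum_vQ_u(v)F(C[v])$. So the same holds for $F(C[u])$. For the converse, apply~\eqref{eq:move1} $n$ times. The sequences that have reached a normal form contribute a partial sum of $\sum_vQ_u(v)F(C[v])$. The other sequences contribute a non-negative amount, which is at most $\lambda^n$ if $F=q_\lambda$. Letting $n\to\infty$ proves the formula in (a). Its two consequences follow by taking the empty context.\qed

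\subsection{Proof of Theorem~\ref{thm:threshold}(a)}\label{app:threshold}

Let $U$ be the set of all subterms of reducts of $t$. The term $t$ is regular. So by Lemma~\ref{lem:preserve}, every term in $U$ is $\ASTi$ and has exactly one value, and steps preserve this value. Fix $0<\lambda<1$.

\paragraph{1. Calls and generating functions.}
A \emph{call} is an innermost redex in $U$. For $u=g(u_1,\dots,u_n)\in U$, put $c(u)=g(u_1\nf,\dots,u_n\nf)$, which is a call or a normal form. Define
\[ \word(u)=\word(u_1)\cdots\word(u_n)\,c(u), \]
where the last letter is omitted if it is a normal form. Variables have the empty word.

Leftmost-innermost evaluation of $u$ evaluates the calls in $\word(u)$ from left to right. A call $\ell\theta$ is evaluated by taking a branch $j$ and then evaluating the calls in $\word(r_j\theta)$. So the steps of the run of $t$ are the nodes of a multi-type branching forest with roots $\word(t)$. This forest is almost surely finite, and $\Delta$ is the product of the copy factors at its nodes.

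To each word $w$ over calls and positive integers, we assign a function $G_w:[0,1]\to[0,1]$. The empty word gets the identity, and
\[ G_{ww'}=G_{w'}\circ G_w,\qquad G_\delta(y)=\lambda y^\delta,\qquad G_{\ell\theta}(y)=\sum_jp_j\,G_{\word(r_j\theta)}(\lambda y^{\delta_j}). \]
The functions for calls are obtained by iterating the last equation, starting from $0$. The iterates are polynomials with non-negative, non-decreasing coefficients and no constant term, and they map $[0,1]$ into itself. By monotone convergence, their limits are power series that solve the equations. So every $G_w$ is non-decreasing and convex with $G_w(0)=0$. Hence
\begin{equation}\label{eq:star}
G_w(zy)\le z\,G_w(y)\qquad\text{for }y,z\in[0,1].
\end{equation}
Repeated use of~\eqref{eq:star} gives
\begin{equation}\label{eq:prod}
G_{w_1\cdots w_n}(y_1\cdots y_n)\le G_{w_1}(y_1)\cdots G_{w_n}(y_n).
\end{equation}

\paragraph{2. A bound for full rewriting.}
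Define $\Phi:U\to[0,1]$ by $\Phi(x)=1$ for variables and
\[ \Phi(u)=G_{c(u)}\big(\Phi(u_1)\cdots\Phi(u_n)\big)\qquad\text{for }u=g(u_1,\dots,u_n), \]
where $G_{c(u)}$ is the identity if $c(u)$ is a normal form. Then $\Phi=1$ on normal forms. For $r\sigma\in U$ and $\theta(x)=\sigma(x)\nf$, induction on $r$ with~\eqref{eq:prod} shows
\begin{equation}\label{eq:phi}
\Phi(r\sigma)\ge G_{\word(r\theta)}\Big(\prod_x\Phi(\sigma(x))^{|r|_x}\Big).
\end{equation}

Consider a step $u=C[\ell\sigma]\to\{p_j:u_j\}_j$ with $u\in U$. By (R3), we have $\Phi(\ell\sigma)=G_{\ell\theta}(y)$ for $y=\prod_x\Phi(\sigma(x))^{|\ell|_x}$. The definition of copy factors gives $y^{\delta_j}\le\prod_x\Phi(\sigma(x))^{|r_j|_x}$. So \eqref{eq:star} and~\eqref{eq:phi} imply
\[ \Phi(\ell\sigma)\le\lambda\textstyle\sum_jp_j\Phi(r_j\sigma). \]
The redex and all $r_j\sigma$ have the same value. Hence there is a single non-decreasing convex function $H$ with $H(0)=0$ such that $\Phi(u)=H(\Phi(\ell\sigma))$ and $\Phi(u_j)=H(\Phi(r_j\sigma))$. Jensen's inequality yields $\Phi(u)\le\lambda\sum_jp_j\Phi(u_j)$.

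Thus $\Phi(t)\le\E[\lambda^L]$ in every complete $\ful$-RST for $t$. Using~\eqref{eq:phi} with the identity substitution, we conclude that
\begin{equation}\label{eq:surv}
1-\pt_\ful(t)\le S(\word(t)),\qquad\text{where }S(w)=1-G_w(1).
\end{equation}

\paragraph{3. A test function.}
Fix $M>1$ and a bounded measurable $h\ge0$ that vanishes outside $[1,M]$ and has integral $1$. For $x\ge1$ put
\[ b(x)=\int_x^\infty h(y)\,dy,\qquad a(x)=x\,b(x)^2,\qquad e(x)=d^2\int_1^xy^2h(y)^2\,dy. \]
Then $a(1)=1$ and $0\le a\le M$. We claim that for $s\in[0,1]$ and all integers $1\le\delta\le d$,
\begin{equation}\label{eq:test}
a(x)\big(1-(1-s)^\delta\big)\le a(\delta x)\,s+e(\delta x)-e(x).
\end{equation}
For $\delta=1$ this is an equality. For $\delta\ge2$ we have $1-(1-s)^\delta\le\delta s-s^2$. With $\beta=b(x)\ge\beta'=b(\delta x)$, we get
\[ x\beta^2(\delta s-s^2)-\delta x\beta'^2s\;\le\;x\big(2\delta(\beta-\beta')\beta s-(\beta s)^2\big)\;\le\;x\delta^2(\beta-\beta')^2. \]
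By the Cauchy--Schwarz inequality, $(\beta-\beta')^2\le\frac1x\int_x^{\delta x}y^2h(y)^2\,dy$. This proves~\eqref{eq:test}.

\paragraph{4. Exploring the calls from the right.}
Consider the following Markov chain on pairs $(w,x)$. It starts in $(\word(t),1)$ and stops when $w$ is empty.
\begin{itemize}
\item If the last letter of $w$ is a call $\ell\theta$, replace it by $\delta_j\word(r_j\theta)$ with probability $p_j$.
\item If the last letter is an integer $\delta$, delete it and multiply $x$ by $\delta$.
\end{itemize}
This chain explores the forest of Step~1 in a different order. So it stops almost surely, and its final value of $x$ is distributed like $\Delta$. It does not depend on $\lambda$.

A move of the first kind preserves $x$ and the expectation of $S(w)$. For a move of the second kind, we have $S(w\delta)\le(1-\lambda)+1-(1-S(w))^\delta$. Then~\eqref{eq:test} gives
\[ a(x)S(w\delta)+e(x)\le a(\delta x)S(w)+e(\delta x)+M(1-\lambda). \]
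Let $\rho_n$ be the probability that the chain has not stopped after $n$ moves. As $S$ vanishes on the empty word and $e$ is non-decreasing, we obtain
\[ S(\word(t))\le nM(1-\lambda)+M\rho_n+\E_t[e(\Delta)]. \]
Insert this into~\eqref{eq:surv}, let $\lambda\to1$, and then let $n\to\infty$. The result is
\[ 1-\pt_\ful(t)\le\E_t[e(\Delta)]=d^2\int_1^My^2h(y)^2\,\Prob_t(\Delta>y)\,dy. \]

Finally, for $\varepsilon>0$ choose
\[ h(y)=\frac{1}{I_{M,\varepsilon}\,y^2(\Prob_t(\Delta>y)+\varepsilon)}\ \text{ on }[1,M],\qquad I_{M,\varepsilon}=\int_1^M\frac{dy}{y^2(\Prob_t(\Delta>y)+\varepsilon)}. \]
Then $1-\pt_\ful(t)\le d^2/I_{M,\varepsilon}$. By monotone convergence, $I_{M,\varepsilon}\to I(\Delta)$ as $M\to\infty$ and $\varepsilon\to0$.\qed

\end{document}
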